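\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf On Black Hole Entropy\\ at Creases and Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Noether charge entropy is extended from cross-sections of a Killing
horizon to cross-sections of an event horizon with creases and caustics, and
is shown to obey the second law through the formation and merger of black
holes. Earlier second laws for general higher derivative theories require a
smooth horizon. For an effective theory of vacuum gravity with ultraviolet
length $\ell$, the entropy is taken to be
\[
S=\frac1{4G}\int(1+\psi\,\sigma)\,dA ,
\]
where the integral is over the smooth part of the cross-section, $1+\sigma$ is
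the Iyer--Wald--Wall density, and $\psi$ is a local covariant factor that
removes $\sigma$ where the extrinsic curvature or its derivatives reach the
ultraviolet scale. For a horizon that eventually becomes smooth and settles
down, and for sufficiently small $\ell$, it is proved that $S$ increases, with
no error term, until the last caustic. Afterwards any rate of decrease is at
most of the order of the terms omitted from the field equations. No symmetry or
genericity is assumed.

The main geometric step is a lower bound on the rate of area production of a
nonsmooth horizon. As an application, it is shown that in four-dimensional
general relativity with a small Gauss--Bonnet term of either sign, $S$ obeys the
second law exactly, although the topology of the horizon may change.
\end{abstract}

\section{Introduction}

The first law of black hole mechanics assigns an entropy to stationary black
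holes in any generally covariant theory of gravity. Whether this quantity
deserves its name depends on the second law, and the second law has most to say
when black holes form or merge. In general relativity the area theorem covers
these processes \cite{hawking,cdgh}. One would like to know that this success
survives the higher derivative corrections present in any low energy effective
action.

In equilibrium the entropy is Wald's Noether charge \cite{wald,iw}. Jacobson,
Kang and Myers \cite{jkm} showed that it can be evaluated on any cross-section
of a bifurcate Killing horizon, and that the ambiguities of the Noether
construction then drop out. They also showed that the ambiguities return on a
nonstationary horizon, and proposed the second law as a criterion for choosing
among the possible definitions. The question addressed here is whether some
local definition meets this criterion on the actual event horizon of a collapse
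or merger.

Much is known when the horizon is smooth. Apart from special theories such as
$f(R)$ gravity \cite{jkm2}, progress began with Wall's entropy, which obeys the
second law to linear order about a stationary black hole \cite{wall,bhatt}.
Hollands, Kov\'acs and Reall \cite{hkr} proved that this Iyer--Wald--Wall (IWW)
entropy can be written covariantly, and corrected it so that the second law
holds to quadratic order in the sense of effective field theory. Davies and
Reall \cite{dr} removed the expansion in the amplitude. In a theory known up to
$N$ derivatives, their entropy decreases at a rate of at most $O(\ell^N)$.
Matter fields are included in \cite{davies}, and a different perturbative
construction is developed in \cite{hwz,ktz}. All of these general results assume
smoothness, which excludes mergers and the birth of a horizon. It is suggested
in \cite{dr} that in such situations the growth of the area should overwhelm
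the corrections.

The obstacle is that generators enter the horizon at past endpoints. An
endpoint is a {\it crease} point, where generators meet, or a {\it caustic}
point, where neighbouring generators focus. Near a caustic the extrinsic
curvature of a cross-section is unbounded, however weak the spacetime curvature
may be, and the corrections need not be small. The Lovelock entropy \cite{jm}
can jump downward when the topology changes \cite{jm,liko,sw}. The net change in
a four-dimensional merger is nevertheless argued in \cite{cp} to be harmless
within the effective theory. Sarkar and Wall \cite{sw} raised the possibilities
of counting only the smooth part of the horizon, or of modifying the entropy at
nonsmooth points. Gadioux and Reall \cite{gr} found that the first prescription
makes the Gauss--Bonnet term continuous in generic mergers, but that other terms
quadratic in the extrinsic curvature diverge when caustic points are created or
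annihilated. Such terms occur in the IWW entropy already at four derivatives.

We use both suggestions of \cite{sw}. We integrate over the smooth part, and
switch the correction off where the cross-section is curved on the scale
$\ell$. This changes no term in the derivative expansion of the entropy. We then
prove the second law for arbitrary creases and caustics. To our knowledge this
is the first such result for a general higher derivative theory.

Sect.~2 contains the geometric part of the argument, a lower bound on the
production of area. In sect.~3 we define the entropy, prove the second law, and
give explicit examples. Sect.~4 summarizes the results and their limitations.
Spacetime has dimension $n+2\ge4$. We set $4G=1$, and measure lengths in units
of a macroscopic scale of the solution.

\section{Nonsmooth horizons}

In this section we show that a horizon has only two kinds of behaviour at a
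given time. Either it produces area at a rate bounded below by a fixed multiple
of the area, or all of its generators are close to equilibrium. A horizon with a
caustic still to come is always of the first kind. We begin with the
assumptions, then estimate the focusing of generators and the speed at which new
ones enter, and finally combine the two estimates.

\subsection{Assumptions}

Let spacetime be smooth and globally hyperbolic, with a time function $t$ whose
level sets $\Sigma_t$ are spacelike Cauchy surfaces. The horizon $\cH$ is a
closed achronal topological hypersurface, each point of which lies on a future
inextendible null geodesic in $\cH$. We follow it for $t\ge0$. As in \cite{gr},
we assume that it is smooth at late times.

\begin{description}
\item[(A1)] For some $T>0$, $\cH$ is smooth and has no endpoints at $t\ge T$.
The cross-section $B=\cH\cap\Sigma_T$ is compact, connected and oriented.
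\end{description}

Earlier cross-sections may be disconnected or empty. Label the generators by
$u\in B$, and extend them to the past, beyond their endpoints, as null
geodesics. Let $\Phi(t,u)$ be the point of generator $u$ on $\Sigma_t$, and let
$\xi=\partial_t\Phi$. Then $\nabla_\xi\xi=\kappa\xi$, with
$\kappa=-\xi^a\xi^b\nabla_a\nabla_bt$. Fix a finite atlas and a reference metric
on $B$, with distance $\dist$ and measure $du$. We write $|U|$ for the measure of
a set $U$. Let $h_{AB}(t,u)$ be the pullback of the metric by $\Phi(t,\cdot)$,
and $J\,du$ its area element. The focal points are the zeros of $J$.

We call a function {\it uniformly smooth} if it and its derivatives of each
order are bounded. The remaining assumptions are these.

\begin{description}
\item[(A2)] Each point $\Phi(t,u)$ with $t\ge-1$ is the centre of a coordinate
ball of unit radius, with $x^0=t+{\rm const}$, in which $g_{\mu\nu}$,
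$g^{\mu\nu}$ and $1/g^{00}$ are uniformly smooth.
\item[(A3)] For $t\ge T$, $d\Phi$ is uniformly smooth in these coordinates and
$h_{AB}$ is bounded below by a positive multiple of the reference metric. Also,
$\dist(u,u')$ is at most a constant times the distance from $u$ to $u'$ in
$\Sigma_T$.
\item[(A4)] For some $\kappa_0>0$, the function $\int_T^t(\kappa-\kappa_0)\,dt'$
is uniformly smooth for $t\ge T$.
\item[(A5)] $R_{ab}\xi^a\xi^b\ge-C\ell^2$ on the extended generators.
\end{description}

Assumption (A2) is the usual condition for validity of the effective theory. It
restricts the spacetime and the slicing, but not the shape of the horizon.
Assumptions (A3) and (A4) hold if the horizon approaches a nonextremal Killing
horizon, and $t$ approaches Killing time, at an integrable rate with all
derivatives. Late time smoothness is proved for spacetimes approaching Kerr in
\cite{ck,hintz}. Assumption (A5) follows from the vacuum field equations of
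sect.~3, and also holds in the presence of matter obeying the null energy
condition up to $O(\ell^2)$.

Throughout, $C$ and $c$ denote positive constants that depend only on the
theory, on $T$, $\kappa_0$ and the reference geometry, and on the bounds in
(A2)--(A5) and in the field equations. They do not depend on $\ell$. All
statements are for $\ell\le\ell_0$, where $\ell_0>0$ is such a constant.

Since $\xi$ is null and $\xi^0=1$, its components are bounded. The geodesic
equation, integrated back from $T$, then shows that $d\Phi$ is uniformly smooth
for all $t\ge-1$, even at caustics. Write $\xi=\lambda(\nu+\zeta)$, where $\nu$
is the future unit normal of $\Sigma_t$, $\lambda$ is the lapse, and $\zeta$ is a
unit vector in $\Sigma_t$. The vectors $\partial_A\Phi$ are orthogonal to
$\zeta$, so $J$ is the absolute value of the volume spanned by
$\zeta,\partial_1\Phi,\dots,\partial_n\Phi$. Thus $J$ is bounded, and so is
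$\partial_tJ$ where $J>0$.

We use the following standard facts (see \cite{bk} and Lemmas 1 and 2 of
\cite{gr}). Generator $u$ lies in $\cH$ precisely for $t\ge\tau(u)$, where the
entry time $\tau(u)$ may be $-\infty$. For $t>\tau(u)$ it has no focal point and
meets no other generator. Its endpoint is either a focal point along it, or lies
on another generator. The endpoints form a closed set. The generators present at
time $t$ form the closed set $\Omega_t=\{\tau\le t\}$, and those with $\tau<t$
make up the smooth part of the cross-section, which has area
\begin{equation}
A(t)=\int_{\tau<t}J\,du .
\end{equation}

\subsection{Focusing}

Consider a generator, extended if necessary, with no focal point at times
$\ge t$. Put $K_{AB}=\frac12\partial_th_{AB}$ and
$\theta=K^A{}_A=\partial_t\log J$. In a parallel orthonormal frame,
\begin{equation}
\partial_tK=\kappa K-K^2-\mathcal R ,\qquad \mathcal R_{AB}=R_{A\xi B\xi}.
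\label{riccati}
\end{equation}
Now $K$ is bounded for $t\ge T$, $\mathcal R$ is bounded, and
$K^2-\kappa K\ge-\kappa^2/4$ as a matrix. Integrating back from $T$ shows that
the eigenvalues of $K$ are at least $-C$. Hence
\begin{equation}
|K|\le\theta+C . \label{convex}
\end{equation}
It will matter that the coefficient of $\theta$ here is one.

We measure the distance of a generator from equilibrium by
\begin{equation}
\Pi(t,u)=\int_t^\infty w(t,t')\,|K(t',u)|^2\,dt',\qquad
w(t,t')=\exp\Big(-\int_t^{t'}\kappa\Big),
\end{equation}
and set $\Pi=\infty$ if there is a focal point at a time $\ge t$. By (A4), $w$ is
$e^{-\kappa_0(t'-t)}$ times a uniformly smooth function bounded away from zero.
The trace of (\ref{riccati}) integrates to
\begin{equation}
\theta=\Pi+\int_t^\infty w\,R_{\xi\xi}\,dt' ,\qquad\text{so}\qquad
\Pi-C\ell^2\le\theta\le\Pi+C . \label{ray}
\end{equation}
In particular a bound on either of $|K|$ and $\Pi$ implies a bound on the other.

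Such a bound controls all derivatives:
\begin{description}
\item[(R)] Given $M$, there is a $\rho>0$ such that if $\Pi(t,u)\le M$, then
$h_{AB}$ is uniformly positive, and $K$ is uniformly smooth, at all $(t',u')$
with $t'\ge t-\rho$ and $\dist(u',u)\le\rho$. The bounds depend on $M$.
\end{description}
Indeed, for $t\le t'\le T$ we have $\Pi(t',u)\le\Pi(t,u)/w(t,t')\le CM$, so $K$ is
bounded along the generator. Integrating $\partial_th=2K$ back from $T$ gives a
lower bound on $h$ there. Since $h$ is uniformly smooth, the lower bound persists
on a neighbourhood of fixed size, and $h^{-1}$ is then uniformly smooth as well.

It follows that $\min(\Pi,M)$ is uniformly Lipschitz in $u$. For two points
within distance $\rho$, either (R) applies at one of them, or the function equals
$M$ at both.

\subsection{Entry of new generators}

Away from caustics, the boundary of $\Omega_t$ advances at a definite speed.
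Given $M$, there are $C_1$ and $\delta_0$ such that, with $\delta=\dist(u,u')$,
\begin{equation}
u\in\Omega_t,\quad \Pi(t,u')\le M,\quad \delta\le\delta_0
\quad\Longrightarrow\quad \tau(u')\le t+C_1\delta . \label{speed}
\end{equation}
This is a null analogue of the easier, nonconjugate case of the Lipschitz
continuity of the distance to the cut locus \cite{it,ln}; see \cite{metsch} for
Lorentzian cut times. We need uniform constants, so we give the proof.

Suppose that $t_1=\tau(u')>t+C_1\delta$, and let $z=\Phi(t_1,u')$. By (R) this
endpoint is not focal along $u'$, so it lies on another generator $u''$. Also by
(R), $\Phi(t_1,\cdot)$ is injective on a ball of fixed radius about $u'$, so
$\dist(u',u'')\ge c$. By (A3) the two generators cross $\Sigma_T$ at points at
least $c$ apart. Geodesics depend in a uniformly Lipschitz way on their initial
tangents over a time $T$, so the tangents $\xi'$ and $\xi''$ at $z$ differ by at
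least $c$. Their difference is tangent to $\Sigma_{t_1}$, and therefore
\begin{equation}
-g(\xi',\xi'')=\tfrac12\,g(\xi'-\xi'',\xi'-\xi'')\ge c . \label{angle}
\end{equation}

Let $z_+\in\cH$ be the point on $u''$ a small fixed time after $z$, so that a ball
of fixed size about $z$ lies in a convex normal neighbourhood of $z_+$. Let $W$
be half the squared geodesic interval from $z_+$. It is uniformly smooth on this
ball, $W(z)=0$, and $\nabla W(z)=-b\,\xi''$ with $b\ge c$. By (\ref{angle}), $W$
increases along $u'$ at $z$ at a rate of at least $c$. Thus for small $a>0$,
\[
W\big(\Phi(t_1-a,u)\big)\le W\big(\Phi(t_1-a,u')\big)+C\delta
\le-ca+Ca^2+C\delta .
\]
Take $a=C_1\delta$, with $C_1$ large and then $\delta_0$ small. The right side is
negative, so $\Phi(t_1-a,u)$ is in the chronological past of $z_+$. But this point
is on $\cH$, because $t_1-a>t$. This contradicts achronality and proves
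(\ref{speed}).

\subsection{A lower bound on area production}

The area grows for two reasons. New generators bring in area, as recorded by the
finite measure
\begin{equation}
I(U)=\int_{\tau(u)\in U}J(\tau(u),u)\,du
\end{equation}
on the time axis. Its density $\iota(t)=\lim_{a\downarrow0}I((t,t+a])/a$ exists
and is finite for almost every $t$, and $I\ge\iota\,dt$. Generators already
present expand. We define
\begin{equation}
\Delta(t)=\int_{\tau<t}\Pi\,J\,du,\qquad P=\Delta+\iota .
\end{equation}
By (\ref{ray}), $P$ is equal to $dA/dt$ in vacuum general relativity.

The result of this section is the following alternative. {\it For almost every
$t\ge0$ and every $0<\eta<1$, at least one of}
\begin{align}
&{\rm(I)}\quad P\ge c\,\eta^{n+1}A, \label{caseI}\\
&{\rm(II)}\quad \sup_{u\in B}\Pi(t,u)\le\eta\quad\text{\it and}\quad
|B\setminus\Omega_t|\le CP \label{caseII}
\end{align}
{\it holds, with constants independent of $\eta$.} If there is a caustic at time
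$t$ or later, the supremum is infinite and (I) holds.

To prove this, fix a $t$ at which $\iota$ exists and $|\{\tau=t\}|=0$. We may
assume that $\Omega_t$ is nonempty. Consider the Lipschitz function on $B$
\[
F_\delta=\min\{1,(2-\Pi)_+\}\,\big(1-\dist(\cdot,\Omega_t)/\delta\big)_+ .
\]
If $\Omega_t^\delta$ is the open $\delta$-neighbourhood of $\Omega_t$, then
\[
\int_B|\nabla F_\delta|\le C\,\big|\{1<\Pi<2\}\cap\Omega_t^\delta\big|
+\delta^{-1}\big|\{\Pi<2\}\cap(\Omega_t^\delta\setminus\Omega_t)\big| .
\]
By (R), a generator with $\Pi<2$ has $J\ge c$ at all times $\ge t$. Since
$\Omega_t$ is closed, the limit of the first term as $\delta\to0$ is at most
$C\Delta$. By (\ref{speed}), the generators in the second term enter during
$(t,t+C_1\delta]$. That term is therefore at most
$C\delta^{-1}I((t,t+C_1\delta])$, which tends to a constant times $\iota$.

The functions $F_\delta$ converge boundedly to a function $F$, which equals one on
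$\Omega_t\cap\{\Pi\le1\}$ and vanishes off $\Omega_t\cap\{\Pi<2\}$. Let $\bar F$
be its mean. The Poincar\'e inequality on the connected manifold $B$ gives, in
the limit,
\begin{equation}
\int_B|F-\bar F|\,du\le CP . \label{poincare}
\end{equation}

If $\bar F\le\frac12$, this implies $|\Omega_t\cap\{\Pi\le1\}|\le CP$. The
generators with $\Pi>1$ have total area at most $\Delta$. Hence $A\le CP$, and (I)
holds.

If $\bar F>\frac12$, it implies $|\{F=0\}|\le CP$, and in particular
$|B\setminus\Omega_t|\le CP$. Where $F\ne0$ the generator is present and has
$J\ge c$, so
\[
\int_B\min(\Pi,1)\,du\le|\{F=0\}|+C\Delta\le CP .
\]
The integrand is uniformly Lipschitz. If it exceeds $\eta$ anywhere, the integral
is at least $c\,\eta^{n+1}$, and (I) holds because $A$ is bounded. Otherwise (II)
holds. This completes the proof.

Case (II) does not exclude creases. On the horizon of the $\mathbb{RP}^3$ geon,
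for example, $K$ vanishes identically and the generators enter at a crease. The
second inequality in (\ref{caseII}) is what will control this situation.

\section{Entropy and the second law}

We consider the Lagrangian
\begin{equation}
16\pi G\,L=R-2\Lambda+\ell^2L_4+\ell^4L_6+\dots+\ell^{N-2}L_N , \label{lag}
\end{equation}
where $N\ge4$ is even, $|\Lambda|\le1$, and $L_p$ is any scalar polynomial in the
Riemann tensor and its covariant derivatives that contains $p$ derivatives of the
metric. As in \cite{hkr}, we assume parity invariance if the dimension is odd. The
Euler--Lagrange tensor is $E_{ab}=-G_{ab}-\Lambda g_{ab}+O(\ell^2)$. A
{\it solution} is a metric for which $E_{ab}$ and each of its derivatives is
$O(\ell^N)$ in the coordinates of (A2). This allows for unknown higher terms. For
a solution $R_{\xi\xi}=O(\ell^2)$, so that $\theta=\Pi+O(\ell^2)$.

Our main result concerns the entropy $S$ defined in eq.~(\ref{S}) below.
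{\it Let a solution have a horizon satisfying (A1)--(A4). There are constants
$\ell_0,\eta,C,c>0$ such that, if $\ell\le\ell_0$, then
$\frac78A\le S\le\frac98A$, and for all $0\le t_1<t_2$,}
\begin{equation}
S(t_2)-S(t_1)\ \ge\ \frac14\int_{t_1}^{t_2}\Delta\,dt+\frac14\,I\big([t_1,t_2)\big)
-C\ell^N\,\big|[t_1,t_2]\cap\cE\big| . \label{main}
\end{equation}
{\it Here $\cE$ is the set of times at which $\sup_B\Pi\le\eta$. If there is a
caustic at time $t_c$, then}
\begin{equation}
S(t_2)\ge e^{c(t_2-t_1)}S(t_1)\qquad\text{\it for}\quad 0\le t_1<t_2\le t_c .
\label{exact}
\end{equation}
The first two terms on the right of (\ref{main}) are nonnegative, and the error
is incurred only near equilibrium. Inequality (\ref{exact}) will need only
(A1)--(A5), so it also holds in the presence of matter.

We first define $S$. We then estimate its change near caustics and near
equilibrium, combine these estimates with the alternative of sect.~2.4, and work
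out examples.

\subsection{The entropy density}

Near a smooth null hypersurface with affine parameter $v$ there are Gaussian null
coordinates,
\[
ds^2=2\,dv\,(dr-\tfrac12r^2\alpha\,dv-r\beta_A\,du^A)+h_{AB}\,du^Adu^B .
\]
Let $D_A$ be the derivative operator of $h_{AB}$, and put
$\cK_{AB}=\frac12\partial_vh_{AB}$ and $\bar\cK_{AB}=\frac12\partial_rh_{AB}$.
These are the null components of the second fundamental form $\bK_{AB}$ of the
cross-section, which takes values in the normal bundle. We write $\cD_A$ for the
derivative that is covariant in both tangent and normal indices.

By a {\it null polynomial} we mean a polynomial in $h$, its inverse, volume form
and curvature, $\alpha$, $\beta$, and their $\partial_v$, $\partial_r$ and $D_A$
derivatives at $r=0$. The boost weight of a term is its number of $v$ derivatives
minus its number of $r$ derivatives. We take three results from the literature.

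\begin{description}
\item[(W1)] (\cite{wall,bhatt}; eq.~(9) of \cite{hkr}.) There are null polynomials
$s^v=1+O(\ell^2)$ and $s^A=O(\ell^2)$, of weights 0 and 1, such that for every
metric
\begin{equation}
\partial_v\Theta=E_{vv}-\cK_{AB}\cK^{AB}+\ell^2Y,\qquad
\Theta=\frac1{\sqrt h}\,\partial_v(\sqrt h\,s^v)+D_As^A . \label{wallid}
\end{equation}
Every term of $Y$ has at least two factors of positive weight.
\item[(W2)] (Sects.~3.2 and 3.3 of \cite{hkr}.) One can choose $s^v$ to equal
$1+\sigma$ up to a divergence, where $\sigma=\sum_{p=2}^{N-2}\ell^p\sigma_p$
depends only on the cross-section and the metric. Each $\sigma_p$ is a weight zero
polynomial, with $p$ derivatives, in the $\cD^j\cK$, the $\cD^j\bar\cK$, and
components of the spacetime curvature and its covariant derivatives. The integral
of $1+\sigma$ is the IWW entropy. It equals the Wald entropy on a bifurcate
Killing horizon, and satisfies the first law.
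\item[(W3)] (\cite{hkr}; see sect.~3.4 of \cite{dr1}.) Any null polynomial can be
rewritten, preserving weight, as one whose only factors of positive weight are of
the form $D^i\partial_v^j\cK$, plus a remainder. Every term of the remainder
contains a factor $\ell^N$ or a component of some $\nabla^jE_{ab}$.
\end{description}

A divergence matters on a nonsmooth cross-section, so we restrict the choice of
$\sigma$. A term with no factor of the spacetime curvature has weight zero, and so
contains both some $\cD^j\cK$ and some $\cD^i\bar\cK$. We integrate by parts until
one factor of $\cK$ is undifferentiated. Then
\begin{equation}
\sigma=\cK_{AB}\tilde X^{AB}+(\text{terms containing the spacetime curvature}),
\label{normal}
\end{equation}
where $\tilde X$ is a polynomial in the $\cD^j\cK$ and $\cD^j\bar\cK$ with no
constant term. Any $\sigma$ of this form will do.

Let $m\ge0$ be such that no more than $m$ derivatives act on any $\cK$ or
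$\bar\cK$ in $\sigma$. Define the scalars $q_j=\cD^j\bK\cdot\cD^j\bK$, with all
indices contracted. Fix a smooth function $\psi_0$ with values in $[0,1]$, equal to
one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. The entropy is
\begin{equation}
S(t)=\int_{\tau<t}s\,J\,du,\qquad s=1+\psi\,\sigma,\qquad
\psi=\prod_{j=0}^m\psi_0\big(\ell^{2j+2}q_j/\epsilon^2\big) . \label{S}
\end{equation}
The number $\epsilon$ will be fixed in the next subsection, and depends only on
$\psi_0$ and the theory. Thus $s$ is local and covariant. It involves no
macroscopic length, and no foliation or parametrization of the generators.

Each $q_j$ is proportional to $\cD^j\cK\cdot\cD^j\bar\cK$, and so vanishes on every
cross-section of a Killing horizon. Hence $S$ equals the IWW entropy on and near
such cross-sections. It reduces to the expression of \cite{wald,jkm} in
equilibrium, and satisfies the first law.

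\subsection{Near caustics}

We now show that at every smooth point of the horizon
\begin{equation}
|s-1|\le\tfrac18,\qquad |\partial_ts|\le\tfrac18|K|+C . \label{sat}
\end{equation}
The correction then changes more slowly than the area element does. The proof is
by power counting.

Put $k=K/\lambda$. Call a quantity {\it ambient} if it is a component, in the frame
$(\nu,\zeta,\partial_A\Phi)$, of a tensor built from $g$, $t$, $\lambda^{\pm1}$, the
curvature and $\nabla$. Ambient quantities are tensors on the cross-section whose
$h$-norms are bounded, even near caustics. Examples are $\kappa$, the normal
connection $\zeta^b\nabla_A\nu_b$, and the restriction $p_{AB}$ of the extrinsic
curvature of $\Sigma_t$. Give ambient quantities degree zero, and give $D^jk$
degree $j+1$.

By the Gauss--Weingarten equations and $\nabla_\xi\xi=\kappa\xi$, the derivatives
of the frame are at most linear in $k$, with ambient coefficients. So $D$ or
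$\partial_t$ of an ambient quantity has degree at most one. From (\ref{riccati}),
$\partial_th=2\lambda k$ and $[\partial_t,D]X=D(\lambda k)*X$, we obtain by
induction
\begin{equation}
\partial_tD^jk=\lambda\sum_{i=0}^jD^ik*D^{j-i}k+(\text{degree}\le j+1),
\label{evol}
\end{equation}
where $*$ denotes contractions with numerical coefficients. Thus $D$ and
$\partial_t$ raise the degree by at most one, and $\partial_t$ does not raise the
number of derivatives on $k$. Finally,
$\bK_{AB}=-k_{AB}\,\zeta+p_{AB}(\nu+\zeta)$, so that
\begin{equation}
\cD^j\bK=-(D^jk)\,\zeta+(\text{degree}\le j). \label{lead}
\end{equation}

Let $y_j=\ell^{j+1}D^jk$ and $|y|=\max_{j\le m}|y_j|$. If $y_0,\dots,y_{j-1}$ are
bounded, then (\ref{lead}) gives
$\ell^{2j+2}q_j=|y_j+O(\ell)|^2+O(\ell^2)$. By induction on $j$, we have
$|y|\le2\epsilon$ on the support of $\psi$. So the $q_j$ control the extrinsic
curvature, although the normal metric is indefinite. We take
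$\epsilon\le\frac12$, and work on this support, since $s=1$ elsewhere.

Evaluate $\sigma$ with the null normal $\nu+\zeta$, so that $\cK=k$. A term of
$\sigma_p$ containing the spacetime curvature has degree at most $p-2$. Hence
(\ref{normal}) and (\ref{lead}) give
\[
\sigma=y_0\cdot X(y)+\varrho,\qquad \ell^{2j+2}q_j=|y_j|^2+\varrho_j ,
\]
where $X$ is a polynomial determined by the theory, with $X(0)=0$. Each term of
the remainders $\varrho$ and $\varrho_j$ is $\ell^p$ times a quantity of degree at
most $p-1$, for some $p$. The remainders are therefore $O(\ell)$, and their time
derivatives are $O(1)$.

Let $C_0$ denote constants that depend only on $\psi_0$ and the theory, and not on
$\epsilon$ or the solution. We have $\lambda\ell^{-1}|y_0|=|K|$ and
$|\partial_th|=2|K|$, while (\ref{evol}) gives
\[
|\partial_ty_0|\le C_0|K||y_0|+C,\qquad
|\partial_ty_j|\le C_0\lambda\ell^{-1}|y|^2+C .
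\]
Using $|y|\le2\epsilon$, we find
\[
|\sigma|\le C_0\epsilon|y_0|+C\ell,\qquad
|\partial_t\sigma|\le C_0\epsilon^2|K|+C,\qquad
|\partial_t\psi|\le C_0\epsilon\lambda\ell^{-1}+C .
\]
It follows that $|s-1|\le C_0\epsilon^2+C\ell$ and
$|\partial_ts|\le C_0\epsilon^2|K|+C$. The explicit factor of $y_0$, arranged in
(\ref{normal}), is what converts $\lambda\ell^{-1}$ into $|K|$. Choosing
$C_0\epsilon^2\le\frac1{16}$ proves (\ref{sat}).

We draw two consequences. Where $|K|\ge M$, with $M$ a large constant,
eqs.~(\ref{convex}), (\ref{ray}) and (\ref{sat}) give
$s\theta+\partial_ts\ge\frac34\theta-C\ge\frac12\Pi$. Where $|K|\le M$, property
(R) shows that $\psi=1$ and that $\sigma$ and $\partial_t\sigma$ are $O(\ell^2)$,
so $s\theta+\partial_ts=\theta+O(\ell^2)$. In both cases
\begin{equation}
\partial_t(sJ)\ge\big(\tfrac12\Pi-C\ell^2\big)J . \label{point}
\end{equation}

Second, $\partial_t(sJ)$ is bounded, because $|K|J\le\partial_tJ+CJ$. So $sJ$ has a
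limit at each endpoint, and this limit is at least $\frac78J$. Integrating along
each generator from its entry, and then over $B$, we obtain
\begin{equation}
S(t_2)-S(t_1)\ge\int_{t_1}^{t_2}\Xi\,dt+\frac12\,I\big([t_1,t_2)\big),\qquad
\Xi=\int_{\tau<t}\partial_t(sJ)\,du . \label{balance}
\end{equation}
We have not integrated by parts on the nonsmooth cross-section, so no regularity
of the crease set is needed.

\subsection{Near equilibrium}

Suppose that $\Pi(t_0,u)\le1$ for all $u\in B$. By (R), the extended generators
then form a uniformly smooth immersed null hypersurface for $t\ge t_0-\rho$, and
$\psi=1$ near $t_0$. We show that at $t_0$
\begin{equation}
\int_B\partial_t(sJ)\,du\ge\frac12\int_B\Pi\,J\,du-C\ell^N . \label{near}
\end{equation}
This is a smooth-horizon statement of the kind proved in \cite{hkr,dr}. Those
papers complete a square by adding further terms to the entropy. We need
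(\ref{near}) for $1+\sigma$ itself, and use interpolation instead.

Choose the affine parameter $v=\int_{t_0}^tw(t_0,t')^{-1}dt'$. Then $v=0$ and
$\partial_v=\xi$ at $t_0$. The cross-sections of constant $v$ and of constant $t$
agree to first order there, and $\sigma$ depends only on the cross-section. So the
left side of (\ref{near}) equals $\int_B\Theta J\,du$, evaluated at $v=0$.

Put $x=\log(1+v)$. By (A4), both $\partial_tv$ and $1+v$ are $e^{\kappa_0(t-t_0)}$
times uniformly smooth functions bounded away from zero. Hence the change from
$(t,u)$ to $(x,u)$ and its inverse have bounded derivatives of every order. At any
$v_1\ge0$, the Gaussian null coordinates based on the affine parameter
$(v-v_1)/(1+v_1)$ are generated by the exponential map from uniformly smooth data.
Null polynomials are bounded in those coordinates. Undoing the constant rescaling,
we see that a null polynomial of weight $b$ is $O(e^{-bx})$. Likewise, a component
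of $\nabla^jE_{ab}$ of weight $b$ is $O(\ell^Ne^{-bx})$.

Apply (W3) to two factors of positive weight in each term of $Y$. The tensor
$\hat K=e^x\cK=\frac12\partial_xh$ is uniformly smooth, and
$e^{(j+1)x}D^i\partial_v^j\cK$ is a linear combination, with bounded coefficients,
of derivatives of $\hat K$ with respect to $(x,u)$. Thus (\ref{wallid}) gives
\[
-\partial_v\Theta\ge e^{-2x}\Big(|\hat K|^2
-C\ell^2\sum_{j\le j_0}|\partial^j\hat K|^2-C\ell^N\Big),
\]
where $j_0\ge1$ depends only on the theory. Since $\Theta$ has weight one, it
vanishes as $v\to\infty$. Also $dv=e^xdx$ and
$\int_0^\infty e^{-x}|\hat K|^2dx=\Pi(t_0,u)$. Let $Z=e^{-x/2}\hat K$, regarded as a
tensor on $[0,\infty)\times B$, and let $V=\int_B\Pi J\,du$. Integration gives
\begin{equation}
\int_B\Theta J\,du\ge V-C\ell^2\|Z\|^2_{H^{j_0}}-C\ell^N . \label{sob}
\end{equation}

Now $\|Z\|_{L^2}^2\le CV$, and every Sobolev norm of $Z$ is bounded. The Sobolev
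interpolation inequality \cite{af} between $L^2$ and $H^{Nj_0/2}$, followed by
Young's inequality, yields
\[
C\ell^2\|Z\|^2_{H^{j_0}}\le C\ell^2V^{1-2/N}\le\tfrac12V+C\ell^N .
\]
Together with (\ref{sob}) this proves (\ref{near}).

\subsection{Arbitrary times}

We now apply the alternative of sect.~2.4. In case (II) we have $\Pi\le\eta$ on all
of $B$, so $\partial_t(sJ)=(\Pi+O(\ell^2))J$ on every extended generator. We use
(\ref{near}), and subtract the generators that have not yet entered:
\[
\Xi\ge\tfrac12\Delta-C\ell^N-C(\eta+\ell^2)\,|B\setminus\Omega_t|
\ge\tfrac12\Delta-C\ell^N-C(\eta+\ell^2)P .
\]
The constants do not depend on $\eta$. We fix $\eta$, and reduce $\ell_0$, so that
$C(\eta+\ell^2)\le\frac14$. Then
\begin{equation}
\Xi+\tfrac12\iota\ge\tfrac14P-C\ell^N . \label{resII}
\end{equation}

In case (I) we have $A\le CP$, since $\eta$ is now fixed. Integrating
(\ref{point}), and reducing $\ell_0$ once more, we get
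\begin{equation}
\Xi+\tfrac12\iota\ge\tfrac12P-C\ell^2A\ge\tfrac14P\ge cS . \label{resI}
\end{equation}

Case (II) occurs only at times in $\cE$. Inserting (\ref{resII}) and (\ref{resI})
in (\ref{balance}), and keeping the nonnegative singular part of $I$, proves
(\ref{main}). If there is a caustic at $t_c$, then case (I) holds at almost every
earlier time. Hence $S(t_2)\ge S(t_1)+c\int_{t_1}^{t_2}S\,dt$ for $t_2\le t_c$, and
iteration gives (\ref{exact}). This last argument did not use sect.~3.3 or the field
equations, beyond (A5).

The same argument settles the behaviour, in this regime, of the expression
$2\pi\oint\tilde Q$ considered in \cite{wald,jkm}. Its density depends only on the
spacetime curvature, its derivatives and the binormal $\nu\wedge\zeta$. The
derivatives of $\nu$ and $\zeta$ along $\xi$ are bounded, so the density is
$1+O(\ell^2)$ and its time derivative is $O(\ell^2)$. It therefore satisfies
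(\ref{point}) and (\ref{exact}) with no factor $\psi$.

\subsection{Explicit entropy expressions}

The general parity even four-derivative term is
$L_4=a_1R_{ab}R^{ab}+a_2R^2+a_3L_{\rm GB}$, where $L_{\rm GB}$ is the Gauss--Bonnet
invariant. Its IWW entropy is known \cite{wall,dong}, and one can take $m=0$.
Eq.~(\ref{S}) becomes
\begin{equation}
s=1+\ell^2\,\psi_0\Big(\frac{\ell^2\,\bK_{AB}\cdot\bK^{AB}}{\epsilon^2}\Big)
\Big[a_1\big(g_\perp^{ab}R_{ab}-\tfrac12\bK\cdot\bK\big)+2a_2R+2a_3R[h]\Big].
\label{four}
\end{equation}
Here $g_\perp$ is the normal metric, $\bK=h^{AB}\bK_{AB}$, and $R[h]$ is the
intrinsic scalar curvature, which the Gauss equation puts in the form
(\ref{normal}). On a Killing horizon the $a_1$ and $a_2$ terms reduce to the formula
that was obtained by field redefinition in \cite{jkm}.

The need for $\psi_0$ can be seen when the horizon begins as a light cone in a flat
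region, as it does inside a collapsing spherical shell. Put the vertex at $t=0$,
and take $a_1=0$. If $\omega_n$ is the area of the unit sphere, then
\[
S=\omega_nt^n\Big[1+2n(n-1)\,a_3\,\frac{\ell^2}{t^2}\,
\psi_0\Big(\frac{n\ell^2}{\epsilon^2t^2}\Big)\Big].
\]
Without $\psi_0$, and with $a_3<0$, the entropy falls from zero by an amount of
order $\ell^n$. For $n=2$ this is the jump noted in \cite{sw}. With $\psi_0$, the
correction is turned on only after the area is large enough to pay for it.

For $n=2$ and $a_1=a_2=0$ we can remove the error term altogether. The
Gauss--Bonnet term is then topological, and the field equations are Einstein's. We
allow any matter obeying the null energy condition, so that $\theta\ge\Pi$. Case
(I) is unchanged. In case (II), the Gauss--Bonnet theorem for the closed immersed
surface gives $\int_B\partial_t(\sigma J)\,du=0$. Therefore
\[
\Xi=\int_{\Omega_t}\theta J\,du-\int_{B\setminus\Omega_t}\partial_t(\sigma J)\,du
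\ge\Delta-C\ell^2P ,
\]
and (\ref{main}) holds without its last term. {\it Thus in any such spacetime
satisfying (A1)--(A4), and for either sign of $a_3$, $S$ never decreases if $\ell$
is sufficiently small.} On a smooth cross-section with $\psi=1$ and Euler number
$\chi$, it takes the usual value $A+8\pi a_3\ell^2\chi$. This is consistent with
\cite{sw}. The instantaneous decrease found there comes from curvature concentrated
at nonsmooth points, and the permanent decrease requires black holes of size
comparable to $\ell$.

\section{Discussion}

We have established the following, for horizons that are smooth at late times and
settle down, and for sufficiently small $\ell$.
\begin{itemize}
\item
The entropy (\ref{S}) is local and covariant, and is finite on cross-sections with
arbitrary creases and caustics. It has the derivative expansion of the IWW entropy,
and equals the Noether charge entropy on any cross-section of a bifurcate Killing
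horizon.
\item
In every effective theory of vacuum gravity of the form (\ref{lag}), it obeys the
second law through formation and merger. There is no error term up to the last
caustic, and the error thereafter is of order $\ell^N$ per unit time.
\item
Up to the last caustic, the rate of area production is bounded below by a fixed
multiple of the area. Both (\ref{S}) and Wald's unmodified expression then increase
at least exponentially.
\item
In four-dimensional general relativity with a Gauss--Bonnet term, the second law
holds exactly for (\ref{S}), for either sign of the coupling and with matter obeying
the null energy condition.
\end{itemize}

The main limitation is that $\ell_0$ depends on the bounds in (A2)--(A4) and on the
duration $T$ of the nonsmooth stage. We have not shown that a single $\ell_0$ works
for an arbitrarily long inspiral. Some dependence of $c$ on $T$ is to be expected,
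since a horizon responds very weakly to events in its distant future. The bounds
themselves are hypotheses, as they are in \cite{hkr,dr}. We have not constructed
solutions of the higher derivative equations, and extremal final states are not
covered.

Near equilibrium we have treated general theories only in vacuum. It is plausible
that the identities of \cite{davies} allow scalar and Maxwell fields to be included
there, but we have not carried this out. We have also used the horizon of the
metric, although gravitational disturbances in a higher derivative theory need not
propagate on its light cones.

The second law does not remove all the ambiguities of \cite{jkm}. Our proof works
for any $\sigma$ of the form (\ref{normal}), any $\psi_0$, and any sufficiently
small $\epsilon$. What it requires is Wall's choice of the terms linear in the
departure from equilibrium, together with the bounds (\ref{sat}) at short
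distances. If the entropy counts degrees of freedom with a cutoff at $\ell$, one
would expect its expansion in the extrinsic curvature to fail when that curvature
reaches $1/\ell$. It would be interesting to know whether such a count produces a
density satisfying (\ref{sat}).

\end{document}
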